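\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\DSH}{\mathrm{DSH}}

\title{A short proof of the Dinh--Sibony regularization theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dinh and Sibony proved that a positive closed current on a compact K\"ahler
manifold $X$ is a limit of differences of smooth positive closed forms of
controlled mass. Their proof iterates singular integral operators. We give a
proof with no singular integrals and no iteration. We restrict one smooth form
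on the blow-up of $X\times X\times\PP^1$ along $\Delta\times\{0\}$ to the
fibres over $\PP^1$. This gives smooth kernels which regularize every current
in a single application. The versions of the theorem for pluriharmonic and DSH
currents follow from the same construction.
\end{abstract}

\section{Introduction}

Let $(X,\omega)$ be a connected compact K\"ahler manifold of dimension $k\ge1$.
Let $\Delta\subset X\times X$ be the diagonal and $\pi_1,\pi_2$ the two
projections. The mass of a positive $(p,p)$-current $T$ is
$\|T\|=\langle T,\omega^{k-p}\rangle$. The word ``positive'' may be read
throughout in the weak sense, or throughout in the strong sense.

\begin{theorem}[Dinh--Sibony {\cite[Theorem 1.1]{DS04}}]\label{main}
There is a constant $c_X>0$ with the following property. For every positive
closed $(p,p)$-current $T$ on $X$, $0\le p\le k$, there are smooth positive
closed $(p,p)$-forms $T_n^+$ and $T_n^-$ such that
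\[
T_n^+-T_n^-\to T\ \text{ weakly},\qquad \|T_n^\pm\|\le c_X\|T\|.
\]
\end{theorem}

\paragraph{Previous work.}
The case $p=1$ is due to Demailly \cite{Dem92}. For projective $X$, Dinh and
Sibony showed in \cite{DS05} that $T$ is dominated by a limit of smooth positive
closed forms of controlled mass.

Their proof of the general theorem in \cite{DS04} blows up $\Delta$ in
$X\times X$, regularizes the exceptional divisor, multiplies by a closed
positive form, and pushes the result down. The kernels obtained have
singularities of order $|x-y|^{2-2k}$. One therefore has to estimate the
kernels and their gradients, define their products with $T$, and pass to the
limit in these products. One application gains only a little regularity, so
the construction is iterated along the scale
\[
\text{measures}\to L^1\to L^{1+\delta}\to\dots\to L^\infty\to C^0\to C^1 .
\]
A final argument, using Hodge theory, passes from $C^1$ to $C^\infty$.

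The later treatments that I know keep these singular kernels. In
\cite[\S2.4]{DS10} they are placed in a family parametrized by $\PP^1$; see also
\cite{Ahn} and the recent paper \cite{BBR}. Truong \cite{Tru} composes them to
get linear approximation schemes of class $C^s$ for each finite $s$. Nguy\^en
\cite{Ngu} adapts them to open K\"ahler manifolds.

\paragraph{What is new.}
We construct kernels that are smooth from the start.

\begin{theorem}\label{kernels}
There are smooth, closed, strongly positive $(k,k)$-forms $K_t^+$ and $K_t^-$
on $X\times X$, for $0<t\le1$, whose cohomology classes do not depend on $t$,
such that the operators
\[
L_t^\pm T=(\pi_1)_*\big(K_t^\pm\wedge\pi_2^*T\big)
\]
satisfy $L_t^+T-L_t^-T\to T$ weakly as $t\to0$, for every current $T$ on $X$.
\end{theorem}

Theorem~\ref{main} follows in a few lines, with $T_n^\pm=L_{1/n}^\pm T$.
Section~\ref{proof} contains the complete proof of both theorems. Beyond the
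elementary calculus of currents, it uses Hodge theory and the fact that
blow-ups are K\"ahler. Both are already used in \cite{DS04}. The kernel
estimates, the $L^p$ theory, the products of currents with singular forms and
the iteration are no longer needed. Section~\ref{more}, which is not needed for
Theorem~\ref{main}, derives the other two regularization theorems of
\cite{DS04}.

The idea is to realize the copies of $X\times X$ carrying the kernels as fibres
of one compact K\"ahler manifold $M$, on which the whole approximate identity is
a single smooth form $K$. It then suffices to write $K$, once, as a difference
of positive closed forms.

The plan of approximating $[\Delta]$ by differences of positive closed kernels
comes from \cite{DS04}. The manifold $M$ is the deformation to the normal cone
of intersection theory \cite[Chapter~5]{Ful}; see \cite{WN} for another use of
it in K\"ahler geometry. Viewing rescaled kernels as one smooth object on such a
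space is the idea of Connes's tangent groupoid \cite[II.5]{Con}. To my
knowledge, Theorem~\ref{kernels} and this proof of Theorem~\ref{main} are new.

\section{Standard facts}

\noindent\textbf{(A) Blow-ups.}
The blow-up of a compact K\"ahler manifold along a closed complex submanifold is
a compact K\"ahler manifold \cite{Bla}, \cite[Proposition~3.24]{Voi}.

\medskip\noindent\textbf{(B) Hodge theory} \cite[Chapter~VI]{Dem}.
On a compact K\"ahler manifold the Laplacian $\Box=dd^*+d^*d$ is elliptic, and
\[
\Box=2(\partial\partial^*+\partial^*\partial),\qquad
\partial^*=i(\Lambda\dbar-\dbar\Lambda),
\]
where $\Lambda$ is contraction with the K\"ahler form. The harmonic projection
$H$ and the Green operator $G$ are real, preserve bidegree, commute with $d$,
and satisfy $\mathrm{id}=H+\Box G$. They extend to currents by duality, and $H$
takes currents to smooth forms.

\medskip\noindent\textbf{(C) Positivity} \cite[III.1]{Dem}.
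Positivity of currents is preserved by multiplication by a smooth strongly
positive form, by pull-back under a holomorphic submersion, and by proper
holomorphic push-forward. Holomorphic pull-backs of smooth strongly positive
forms are strongly positive.

If $\Omega$ is a K\"ahler form, then $\Omega^q$ lies in the interior of the
strongly positive cone at each point. So if $\Psi$ is a smooth real
$(q,q)$-form on a compact K\"ahler manifold, the forms
$C\|\Psi\|_\infty\Omega^q\pm\Psi$ are strongly positive, with $C$ independent of
$\Psi$. In particular, every positive current $T$ on $X$ satisfies
\begin{equation}\label{order0}
|\langle T,\Psi\rangle|\le C\|\Psi\|_\infty\|T\|.
\end{equation}

\medskip\noindent\textbf{(D) Integration along fibres.}
The push-forward of a compactly supported smooth form by a holomorphic
submersion $h$ is smooth, and is given by integration along the fibres. It
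commutes with restriction over a submanifold of the base, and
$h_*(\Theta\wedge h^*\Phi)=h_*\Theta\wedge\Phi$. In coordinates where $h$ is a
projection, these statements follow from Fubini's theorem and differentiation
under the integral sign.

\section{The proof}\label{proof}

We need a Thom form of pure type. It is obtained by cutting off a Green current
in the sense of \cite{GS}; we include the standard argument.

\begin{lemma}\label{thom}
Let $D$ be a closed complex submanifold of codimension $k\ge1$ in a compact
K\"ahler manifold, and let $U$ be an open neighbourhood of $D$. Then $[D]$ is
cohomologous to a smooth real closed $(k,k)$-form $K$ with compact support
in~$U$.
\end{lemma}

\begin{proof}
Put $\alpha=H[D]$ and $u=G[D]$. The current $u$ is real, closed and of type
$(k,k)$, so $\partial u=\dbar u=0$. By (B),
\[
[D]-\alpha=\Box u=i\partial\dbar w,\qquad\text{where } w=-2\Lambda u.
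\]
Outside $D$ we have $\Box u=-\alpha$, so $u$ and $w$ are smooth there by
elliptic regularity. Choose a real function $\chi\in C_c^\infty(U)$ equal to $1$
near $D$, and set
\[
K=[D]-i\partial\dbar(\chi w)=\alpha+i\partial\dbar\big((1-\chi)w\big).
\]
The second expression shows that $K$ is smooth. The first gives the other
properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kernels}]
\emph{Step 1: the space.} Let
\[
b=(f,g,\tau):M\longrightarrow X\times X\times\PP^1
\]
be the blow-up along $\Delta\times\{0\}$, and put
$h=(g,\tau):M\to X\times\PP^1$. By (A), $M$ has a K\"ahler form $\Omega$. For
$t\ne0$, the map $j_t(x,y)=b^{-1}(x,y,t)$ identifies $X\times X$ with
$\tau^{-1}(t)$. Let $D$ be the strict transform of $\Delta\times\PP^1$, that
is, the closure of the set of points $j_t(y,y)$.

Use the same local coordinates on the two factors $X$. The centre of the
blow-up is then $\{x-y=0,\ t=0\}$, and one of the standard charts of $M$ has
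coordinates $(v,y,t)$ with
\begin{equation}\label{chart}
b(v,y,t)=(y+tv,\,y,\,t).
\end{equation}
In this chart $j_t(y,y)=(0,y,t)$. Hence such charts cover $D\cap\tau^{-1}(0)$,
and $D=\{v=0\}$ in each of them. Let $U$ be the union of these charts and of
$\{\tau\neq0\}$. It is an open neighbourhood of $D$, and \eqref{chart} shows
that:
\begin{enumerate}
\item[(i)] $D$ is a submanifold of codimension $k$, and $h$ maps it
isomorphically onto $X\times\PP^1$;
\item[(ii)] $h$ is a submersion on $U$;
\item[(iii)] $f=g$ on $U\cap\tau^{-1}(0)$.
\end{enumerate}

\emph{Step 2: the kernels.}
Let $K$ be given by Lemma~\ref{thom} for $D\subset U\subset M$. Then $K-[D]=dS$
for a current $S$ of degree $2k-1$. Since $h_*$ lowers degrees by $2k$, we have
$h_*S=0$. So by (i),
\begin{equation}\label{one}
h_*K=h_*[D]=1.
\end{equation}
By (C), there is a constant $A>0$ such that the closed forms
\[
K^+=K+A\Omega^k,\qquad K^-=A\Omega^k
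\]
are strongly positive on $M$. Define
\[
K_t^\pm=j_t^*K^\pm,\qquad 0<t\le1.
\]
These forms are smooth, closed and strongly positive. Their classes do not
depend on $t$, because the maps $j_t$ are homotopic to each other.

\medskip
\emph{Step 3: convergence.}
For a current $T$ and a smooth test form $\Phi$ on $X$, we have
\begin{equation}\label{dual}
\langle L_t^\pm T,\Phi\rangle=\langle T,P_t^\pm\Phi\rangle,
\qquad\text{where } P_t^\pm\Phi=(\pi_2)_*\big(K_t^\pm\wedge\pi_1^*\Phi\big).
\end{equation}
Since $K$ has compact support in $U$, (ii) and (D) show that
\[
\Psi=h_*(K\wedge f^*\Phi)
\]
is a smooth form on all of $X\times\PP^1$. Its restriction $\Psi_t$ to
$X\times\{t\}$ is the integral of $K\wedge f^*\Phi$ along the fibres of
$g:U\cap\tau^{-1}(t)\to X$. For $0<t\le1$, this says that
\[
\Psi_t=P_t^+\Phi-P_t^-\Phi .
\]
For $t=0$, (iii) allows us to replace $f^*\Phi$ by $g^*\Phi$. So (D) and
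\eqref{one} give
\[
\Psi_0=(h_*K)|_{X\times\{0\}}\cdot\Phi=\Phi .
\]
As $\Psi$ is smooth, $\Psi_t\to\Phi$ in $C^\infty$ when $t\to0$. Therefore
$\langle L_t^+T-L_t^-T,\Phi\rangle=\langle T,\Psi_t\rangle\to\langle
T,\Phi\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $T_n^\pm=L_{1/n}^\pm T$. These $(p,p)$-currents are smooth, since their
coefficients at $x$ are the values of $T$ on test forms depending smoothly on
$x$. They are closed because $T$ and the kernels are closed, and they are
positive by (C). Theorem~\ref{kernels} gives $T_n^+-T_n^-\to T$.

Since $K_t^\pm-K_1^\pm$ is exact, so is
$P_t^\pm\omega^{k-p}-P_1^\pm\omega^{k-p}$. As $T$ is closed, \eqref{dual} and
\eqref{order0} give
\[
\|T_n^\pm\|=\langle T,P_{1/n}^\pm\omega^{k-p}\rangle
=\langle T,P_1^\pm\omega^{k-p}\rangle
\le C\,\|P_1^\pm\omega^{k-p}\|_\infty\,\|T\|.
\]
The finitely many smooth forms $P_1^\pm\omega^{k-p}$, $0\le p\le k$, depend
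neither on $T$ nor on $n$. This proves the mass bound.
\end{proof}

\section{Currents that are not closed}\label{more}

The operators $L_t^\pm$ are linear, take all currents to smooth forms, and
preserve bidegree and positivity. They commute with $\partial$ and $\dbar$,
because their kernels are closed and of type $(k,k)$. Put $L_t=L_t^+-L_t^-$.

\begin{proposition}\label{extra}
There is a constant $C>0$ such that the following hold for every positive
$(p,p)$-current $T$ on $X$, closed or not, and all $0<t\le1$:
\begin{enumerate}
\item[(a)] $\|L_t^\pm T\|\le C\|T\|$;
\item[(b)] $|\langle L_tT-T,\Phi\rangle|\le Ct\,\|T\|\,\|\Phi\|_{C^1}$ for every
test form $\Phi$;
\item[(c)] $\supp L_tT$ lies within distance $Ct$ of $\supp T$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By \eqref{order0} and \eqref{dual}, it suffices to bound the forms
$P_t^\pm\omega^{k-p}$ uniformly in $t$.

Locally, $M$ is a product $W\times V$ with $V$ open in $X$, such that $g$ is the
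projection to $V$ and $\tau$ depends only on the point of $W$. This is clear off
the exceptional divisor. Near that divisor, use the coordinates $(z,t,y)$ with
$z=x-y$, and note that only the variables $(z,t)$ are blown up. By a partition
of unity, every smooth vector field $\xi$ on $X$ therefore has a smooth lift
$\tilde\xi$ to $M$ with $dg(\tilde\xi)=\xi$ and $d\tau(\tilde\xi)=0$.

Fix finitely many vector fields spanning the real tangent space of $X$ at every
point, and fix their lifts. Let $m=2(k-p)$ and $F_{y,t}=j_t(X\times\{y\})$. The
lifts are tangent to $\tau^{-1}(t)$. So for $\xi_1,\dots,\xi_m$ among the chosen
fields,
\[
(P_t^\pm\omega^{k-p})_y(\xi_1,\dots,\xi_m)
=\int_{F_{y,t}}\iota_{\tilde\xi_m}\cdots\iota_{\tilde\xi_1}
\big(K^\pm\wedge f^*\omega^{k-p}\big).
\]
The integrand is one of finitely many fixed smooth forms on $M$. The integral is
thus bounded by a constant times the volume of the complex submanifold
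$F_{y,t}$. This volume equals $\frac1{k!}\int_{F_{y,t}}\Omega^k$, which is
independent of $(y,t)$ by homotopy invariance.

(b) Differentiation under the integral sign shows that the form $\Psi$ of Step~3
satisfies $\|\Psi\|_{C^1}\le C\|\Phi\|_{C^1}$. Hence
$\|\Psi_t-\Psi_0\|_\infty\le Ct\|\Phi\|_{C^1}$, and we apply \eqref{order0}.

(c) In the charts \eqref{chart} we have $x-y=tv$. Since $\supp K$ is compact in
$U$, it follows that $\dist(x,y)\le Ct$ on the support of
$K_t^+-K_t^-=j_t^*K$.
\end{proof}

Following \cite{DS04}, a $(p,p)$-current $T$ is \emph{DSH} if $T=T_1-T_2$, where
the $T_i$ are negative and $dd^cT_i=R_i^+-R_i^-$ with $R_i^\pm$ positive and
closed. Its norm $\|T\|_{\DSH}$ is the infimum of
$\|T_1\|+\|T_2\|+\|R_1^+\|+\|R_2^+\|$ over such decompositions, where
$\|T_i\|$ means $\|-T_i\|$.

\begin{corollary}[{\cite[Theorems 4.1 and 4.4]{DS04}}]
Theorem~\ref{main} remains true with ``closed'' replaced by ``$dd^c$-closed''
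throughout. Moreover, every DSH current $T$ is a weak limit of smooth real forms
whose DSH norms are at most $c_X\|T\|_{\DSH}$, with $c_X$ independent of $T$.
\end{corollary}

\begin{proof}
For the first assertion, take $T_n^\pm=L_{1/n}^\pm T$ and use
Theorem~\ref{kernels} and Proposition~\ref{extra}(a). For the second, we have
$L_tT\to T$ and
\[
L_tT=(L_t^+T_1+L_t^-T_2)-(L_t^-T_1+L_t^+T_2).
\]
Both brackets are negative, and
\[
dd^c(L_t^\pm T_1+L_t^\mp T_2)
=(L_t^\pm R_1^++L_t^\mp R_2^+)-(L_t^\pm R_1^-+L_t^\mp R_2^-)
\]
is a difference of positive closed forms. Proposition~\ref{extra}(a) now gives
$\|L_tT\|_{\DSH}\le2C\|T\|_{\DSH}$.
\end{proof}

\end{document}
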